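\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bfi}[1]{{\bfseries\itshape #1}}

\begin{document}

\title{Clebsch integrators for ideal fluids beyond the Courant limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Variational integrators for Eulerian discretisations of ideal fluids
  have been tied to time steps of the order of the mesh size. This
  paper removes that limit, up to a logarithm, for Zeitlin's
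  $N\times N$ matrix discretisation of the Euler equations on the
  sphere. We give fully discrete Clebsch integrators of every even
  order $p$ from which the canonical variables can be eliminated. For
  vorticity of unit size they are defined for all time when the step
  satisfies $h\log N\le c$. Under this condition alone, and with
  constants independent of $N$, the energy error is $\mathcal{O}(h^p)$
  for $\exp(c/\sqrt h)$ steps, and the numerical solution converges to
  the Euler solution for every bounded initial vorticity. We also prove
  that the Courant limit is necessary for the Cayley and Gauss
  integrators: when $hN\to\infty$ their solutions stop moving. The main
  tool is a commutator estimate that gives a H\"older theory for
  matrices, valid uniformly down to the truncation scale.
\end{abstract}

\section{Introduction}

This paper concerns the numerical integration of the Euler equations on
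the unit sphere,
\begin{equation}
\label{euler}
\omega_t+\{\psi,\omega\}=0,\qquad -\Delta\psi=\omega ,
\end{equation}
where the Poisson bracket is normalised by $\{x_1,x_2\}=x_3$. These
equations come from the action $S=\int l[\psi(t)]\,dt$, with $l$ the
kinetic energy, subject to a \bfi{velocity map} which makes the fluid
particles follow the flow of $\psi$.

Cotter and Holm \cite{CoHo} showed that the canonical variables of such
a \bfi{Clebsch principle} can be eliminated when the velocity map is a
Lie algebra action. They also showed that elimination survives time
discretisation on a finite-dimensional Lie group, and they proposed to
build conservative fluid solvers in this way. Such solvers are
symplectic, so backward error analysis should show that they nearly
conserve energy for very long times \cite{BeGi,HaLuWa}. However, that
analysis needs a time step $h$ which resolves the fastest frequency of
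the system. For an Eulerian discretisation this is the \bfi{Courant
limit}: the fluid may cross only a bounded number of cells in one step.
The limit has been met in two settings.
\begin{enumerate}
\item In the \bfi{mesh-based} setting that began with Pavlov et al.\
  \cite{Pa}, variational time stepping has been found to be only
  conditionally stable. Cotter \cite[\S6.7]{Co} lists two open
  problems: to understand the nature of this restriction, and to find a
  variational integrator that allows larger steps. See also
  \cite{SiCo}.
\item In the \bfi{matrix} setting of Hoppe and Zeitlin
  \cite{Ho,Ze1,Ze2}, functions are replaced by $N\times N$ matrices.
  The mesh size is of order $1/N$, and the velocity map is exactly a
  Lie algebra action. The usual integrators are the isospectral
  symplectic Runge--Kutta methods \cite{MoVi1}, the simplest of which
  is the Cayley integrator. Bronasco and Modin \cite{BrMo} recently
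  gave a backward error analysis for these methods that is uniform in
  $N$, for steps proportional to $1/N$.
\end{enumerate}
We answer both of Cotter's questions in the matrix setting.

Section 2 introduces a discrete Clebsch principle whose cost is the
squared displacement of the three coordinate matrices $X_1,X_2,X_3$.
After elimination, a step for the vorticity matrix $W^n$ consists of
finding a unitary matrix $U$ and setting
\begin{equation}
\label{scheme}
\sum_{a=1}^3\{X_a,UX_aU^{-1}\}=hW^n,\qquad W^{n+1}=U^{-1}W^nU ,
\end{equation}
where the bracket is now a scaled commutator. Composition gives methods
of every even order $p$.

Section 3 develops the estimates needed to solve \eqref{scheme} when
$hN$ is large, so that $U$ is far from the identity. Over long times
the vorticity may reach the truncation scale, where the commutator no
longer approximates the Poisson bracket. Theorem \ref{commutator} shows
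that it nevertheless obeys the same bounds at all scales.

Section 4 contains the main results. Let $\|\cdot\|$ be the operator
norm and put $\varepsilon=h\|W^0\|$. The only hypothesis is
\begin{equation}
\label{step}
\varepsilon\log N\le c_* ,
\end{equation}
where $c_*>0$ depends only on the method. The integrator is then
defined for all $n$ (Theorem \ref{solvable}), and the energy $H$
satisfies
\[
|H(W^n)-H(W^0)|\le C\|W^0\|^2\big(\varepsilon^p+n\,e^{-c/\sqrt\varepsilon}\big)
\]
with constants independent of $N$ (Theorem \ref{energy}). No smoothness
is assumed at any time. The fully discrete solution converges to the
solution of \eqref{euler}, with a rate, for every bounded initial
vorticity, including vortex patches (Theorem \ref{convergence}). For
comparison, the convergence theorem of Modin and Viviani \cite{MoVi2}
is for continuous time and vorticity in $H^s$, $s>3$. Finally, Theorem
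\ref{frozen} explains the Courant limit of the Cayley and Gauss
integrators: whatever the size of $h$, one step changes the large
scales by at most $\mathcal{O}(1/N)$. The last section lists the
questions that remain open.

Throughout, $C$ and $c$ are positive constants that depend only on the
coefficients of the method, unless stated otherwise. Repeated indices
$a,b,c$ are summed from $1$ to $3$.

\section{Clebsch variational principles for matrix fluids}

\begin{definition}[Matrix bracket]
Let $N\ge2$ and $\hbar=2/\sqrt{N^2-1}$. Let $J_1,J_2,J_3$ be the
Hermitian spin matrices of size $N$, with $[J_1,J_2]=iJ_3$. Define
\[
\{A,B\}=\frac{AB-BA}{i\hbar},\qquad X_a=\hbar J_a,\qquad
D_a=\{X_a,\cdot\},\qquad \Delta=D_aD_a .
\]
The traceless Hermitian matrices form a Lie algebra $\g$ under this
bracket, with complexification $\g_\C$.
\end{definition}

We recall some standard facts \cite{Ho,MoVi2}. One has
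$\{X_a,X_b\}=\epsilon_{abc}X_c$ and $X_aX_a=1$. With $\tau=N^{-1}\Tr$
and $\langle A,B\rangle=\tau(AB)$,
\[
\langle\{A,B\},F\rangle=\langle A,\{B,F\}\rangle .
\]
The $D_a$ generate an action of $SO(3)$ by unitary conjugations. The
matrices split into irreducible subspaces $\mathcal{V}_l$,
$0\le l<N$, of dimension $2l+1$, on which $\Delta=-l(l+1)$. By the
Clebsch--Gordan rule, a product of elements of $\mathcal{V}_l$ and
$\mathcal{V}_{l'}$ has components only between $|l-l'|$ and $l+l'$. We
say that $A$ has \bfi{degree} $L$ if it has no components with $l>L$.

We write $\|A\|=\|A\|_\infty$ for the operator norm and
$\|A\|_2^2=\tau(A^\dagger A)$. For a triple $V$ we put
$\|V\|_q^2=\sum_a\|V_a\|_q^2$, where $q$ always denotes $2$ or
$\infty$. For traceless $A$,
\[
\|A\|_{-1}=\|(-\Delta)^{-1/2}A\|_2=\sup_{\|DF\|_2\le1}|\langle A,F\rangle| .
\]
The energy is $H(W)=\frac12\|W\|_{-1}^2$.

\begin{definition}[Clebsch action principle]
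For $\xi\in\g$ and complex matrices $P$ and $Q$, the Clebsch action
principle is
\[
\delta\int \tfrac12\|D\xi\|_2^2
+\re\tau\big(P^\dagger(i\hbar\dot Q-Q\xi)\big)\,dt=0 .
\]
\end{definition}

\begin{lemma}[Clebsch equations and Cauchy invariant]
For a solution with $Q(0)=1$ and $P(0)=m\in\g$, the matrix
$W=Q^\dagger P$ satisfies Zeitlin's equation
\begin{equation}
\label{zeitlin}
\dot W+\{\xi,W\}=0,\qquad -\Delta\xi=W ,
\end{equation}
and the triple $Z=QXQ^{-1}$ satisfies
\begin{equation}
\label{cauchy}
\{Z_a,\dot Z_a\}=m .
\end{equation}
\end{lemma}
\begin{proof}
The variations give $i\hbar\dot Q=Q\xi$ and $i\hbar\dot P=P\xi$, and
they identify $-\Delta\xi$ with the traceless Hermitian part of
$Q^\dagger P$. Hence $Q\in SU(N)$, $P=mQ$ and $W=Q^{-1}mQ$, which gives
\eqref{zeitlin}. Since $\dot Z=-Q(D\xi)Q^{-1}$, we have
$\{Z_a,\dot Z_a\}=-Q(\Delta\xi)Q^{-1}=m$.
\end{proof}

The triple $Z$ is the matrix version of the particle position as a
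function of its label, and we use it as the configuration variable. Let
\[
M=\{QXQ^{-1}:Q\in SU(N)\}\cong PU(N).
\]
Each tangent vector at $Z$ is $\{\eta,Z\}$ for a unique $\eta\in\g$. We
identify $T^*M$ with $M\times\g$ by letting $m$ act on this vector as
$\langle m,\eta\rangle$. Then $m$ is the momentum map for conjugation
by $SU(N)$, and the invariant functions are the functions $f(W)$ of
$W=Q^{-1}mQ$. Hamilton's equations for such a function are $\dot m=0$
and $\dot Z=\{Q\nabla f(W)Q^{-1},Z\}$. In particular,
\begin{equation}
\label{hamfield}
\dot Z=-D\nabla f(m)\qquad\text{at }Z=X .
\end{equation}

\begin{definition}[Discrete Clebsch action principle]
For $U^n\in SU(N)$, and with the end values of $Q^n$ fixed in $SU(N)$,
the discrete Clebsch action principle is
\[
\delta\sum_n\Big(\frac1{2h}\big\|U^nX(U^n)^{-1}-X\big\|_2^2
+\re\tau\big((P^{n+1})^\dagger(Q^{n+1}-Q^nU^n)\big)\Big)=0 .
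\]
\end{definition}

\begin{lemma}[Discrete Clebsch equations and elimination]
\label{discrete}
Along a solution, $Z^n=Q^nX(Q^n)^{-1}$ satisfies
\begin{equation}
\label{dcauchy}
\{Z^n_a,Z^{n+1}_a\}=hm
\end{equation}
with $m\in\g$ independent of $n$, and $W^n=(Q^n)^{-1}mQ^n$ satisfies
\eqref{scheme}. Every smooth branch of the map
$(Z^n,m)\mapsto(Z^{n+1},m)$ is symplectic. The spectrum of $W^n$ and
the angular momenta $\langle X_b,W^n\rangle$ are conserved.
\end{lemma}
\begin{proof}
On paths obeying the constraint, the action is
$\sum L_h(Z^n,Z^{n+1})$, where
$L_h(Z,Z')=(1-\langle Z_a,Z'_a\rangle)/h$. For variations
$\delta Z=\{\eta,Z\}$ and $\delta Z'=\{\eta',Z'\}$,
\[
\delta L_h=h^{-1}\big\langle\{Z_a,Z'_a\},\eta'-\eta\big\rangle .
\]
This gives \eqref{dcauchy} and shows that $L_h$ is a generating
function for the map. Conjugating by $Q^n$ gives \eqref{scheme}, which
preserves the spectrum. With $Z=UXU^{-1}$ in \eqref{scheme}, both
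$h\langle X_b,W^n\rangle$ and
$h\langle X_b,W^{n+1}\rangle=h\langle Z_b,W^n\rangle$ equal
$\epsilon_{abc}\langle X_a,Z_c\rangle$.
\end{proof}

We need to choose a branch, and to continue it to complex data. Let
$M_\C$ be the orbit of $X$ under $SL(N,\C)$. It is a closed complex
submanifold of $\g_\C^3$, because it is the solution set of
\begin{equation}
\label{relations}
\epsilon_{abc}\{Z_b,Z_c\}=2Z_a,\qquad Z_aZ_a=1 .
\end{equation}
Indeed, the first relation makes $Z$ a representation of
$\mathfrak{so}(3)$ and the second forces it to be irreducible.

\begin{definition}[Clebsch integrators]
\label{integrator}
For $Z\in M_\C$ and $w\in\g_\C$, consider the differential equation on
$M_\C$
\begin{equation}
\label{continuation}
\{Z_a,\partial_sZ'_a\}=w,\qquad Z'(0)=Z .
\end{equation}
Suppose it has a solution on $[0,1]$ along which
$V\mapsto\{Z_a,V_a\}$ is an isomorphism from $T_{Z'(s)}M_\C$ to
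$\g_\C$. Then we set $F_w(Z)=Z'(1)$. For fixed nonzero real numbers
$\gamma_1,\dots,\gamma_\nu$ with sum $1$, we set
\[
\Psi_w=F_{\gamma_\nu w}\circ\dots\circ F_{\gamma_1w}.
\]
The integrator is $(Z,m)\mapsto(\Psi_{hm}(Z),m)$. Its reduced form is
\[
hW^{n+1}=\Phi(hW^n),\qquad\text{where }\ \Phi(w)=U^{-1}wU\ \text{ if }\
\Psi_w(X)=UXU^{-1}.
\]
\end{definition}

The map $F$ is holomorphic on an open set containing
$M_\C\times\{0\}$. It commutes with conjugation, takes Hermitian data
to $M$, and satisfies $\{Z_a,F_w(Z)_a\}=w$. So the integrator is
symplectic, and $\Phi$ preserves the Lie--Poisson bracket.

For fixed $N$ the basic method ($\nu=1$) is consistent by
\eqref{cauchy}. It is symmetric, since $F_{-w}\circ F_w$ is the
identity for small $w$, and so it has order two. Every even order is
reached by suitable $\gamma_i$ that do not depend on $N$ \cite{Yo}. We
fix one such method, of order $p\ge2$ in the usual sense for fixed $N$.

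\begin{example}[Rigid rotation]
Let $W=2\Omega X_3$, so that $\xi=\Omega X_3$. If $Z$ is obtained by
rotating $X$ through the angle $\theta$ about the third axis, then
$\{X_a,Z_a\}=2\sin\theta\,X_3$. Thus \eqref{scheme} reads
$\sin\theta=h\Omega$ for every $N$, however many cells are crossed in
the step.
\end{example}

\begin{remark}
The cost $L_h$ is of the type introduced by Moser and Veselov
\cite{MoVe} for the rigid body, here taken in the adjoint
representation. Its optimal control form follows Bloch et al.\
\cite{BlCrMaRa}. Equivalently, \eqref{dcauchy} is the RATTLE method for
a free particle on $M\subset\g^3$; compare \cite{McSc}. The
corresponding cost for volume-preserving maps is used to compute
minimising geodesics in \cite{MeMi}.
\end{remark}

\section{Estimates for the matrix bracket}

\subsection{Commutators}

If $A$ has degree $L$, then
\begin{equation}
\label{bernstein}
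\|D_aA\|_q\le L\|A\|_q,\qquad \|A\|\le(L+1)\|A\|_2 .
\end{equation}
The first bound is Bernstein's inequality for the trigonometric
polynomial $t\mapsto e^{tD_a}A$, which has constant norm. For the
second, complete $A/\|A\|_2$ to an orthonormal basis $(A_i)$ of the
matrices of degree $L$. The sum $\sum A_i^\dagger A_i$ is rotation
invariant, and so equals the scalar $(L+1)^2$.

\begin{theorem}[Commutator estimates at all scales]
\label{commutator}
Let $A$ have degree $L\ge1$.
\begin{enumerate}
\item If $B$ has degree $L'\ge1$, then
  $\|\{A,B\}\|\le CLL'\|A\|\,\|B\|$.
\item For every $B$, one has $\|\{A,B\}\|_2\le CL\|A\|\,\|DB\|_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
When $LL'$ is small compared with $N$, we shall write $A$ and $B$ as
compressions of two commuting operators.

\emph{Step 1: lifting.} Let $\mathcal{H}_k$ be the space of symmetric
tensors in $(\C^2)^{\otimes k}$. Let $\mathcal{A}_k$ be its algebra of
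operators, with its own $J_a$, $D_a=-i[J_a,\cdot]$, $\Delta$ and
normalised trace. Our matrices form $\mathcal{A}_d$, where $d=N-1$. If
$s_a$ are the Pauli matrices, the orthogonal projection of
$\mathcal{H}_{k-1}\otimes\C^2$ onto $\mathcal{H}_k$ is
\[
E_k=\frac1k\Big(\frac{k+1}2+J_a\otimes s_a\Big).
\]
Define $\iota_k:\mathcal{A}_{k-1}\to\mathcal{A}_k$ by
$\iota_k(A)=E_k(A\otimes1)E_k$, and put
$\iota_{k,j}=\iota_k\circ\dots\circ\iota_{j+1}$. The adjoint
$\iota_k^*$ is $k/(k+1)$ times the partial trace over $\C^2$. These
maps are unital and completely positive, commute with rotations, and
preserve the normalised trace. They therefore satisfy the
Kadison--Schwarz inequality
$\iota(A)^\dagger\iota(A)\le\iota(A^\dagger A)$ and contract both norms
$\|\cdot\|_q$.

In $\mathcal{A}_{k-1}$ we have
$J_aAJ_a=\frac14(k^2-1)A+\frac12\Delta A$, and hence
\[
\iota_k^*\iota_kA=\frac2{k(k+1)}\Big(\frac{(k+1)^2}4A+J_aAJ_a\Big)
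=A+\frac{\Delta A}{k(k+1)} .
\]
If $A$ has degree $L$ and $k>3L$, then \eqref{bernstein} gives
\[
\|A\|_q\le\Big(1-\frac{3L^2}{k(k+1)}\Big)^{-1}\|\iota_kA\|_q
\le\exp\Big(\frac{6L^2}{k(k+1)}\Big)\|\iota_kA\|_q .
\]
Put
\[
\theta_j=\sum_{k=j+1}^d\frac1{k(k+1)}=\frac{d-j}{(j+1)(d+1)} .
\]
For $3L\le j\le d$, the map $\iota_{d,j}$ is injective on matrices of
degree $L$, and so bijective on them by counting dimensions. Thus every
$A\in\mathcal{A}_d$ of degree $L$ can be written as
\begin{equation}
\label{lift}
A=\iota_{d,j}(A'),\qquad \|DA'\|_q\le e^{6L^2\theta_j}\|DA\|_q .
\end{equation}

\emph{Step 2: leakage from the symmetric tensors.} For any
$A\in\mathcal{A}_{k-1}$,
\[
\iota_k(A^\dagger A)-\iota_k(A)^\dagger\iota_k(A)=R^\dagger R,\qquad
R=(1-E_k)[A\otimes1,E_k]E_k .
\]
Here $[A\otimes1,E_k]=-\frac ikD_aA\otimes s_a$. Writing
$\Gamma(A)=(D_aA)^\dagger D_aA$, we get
$R^\dagger R\le3k^{-2}\iota_k\Gamma(A)$.

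Given $A'\in\mathcal{A}_j$, take $A=\iota_{k-1,j}A'$, for which
$\Gamma(A)\le\iota_{k-1,j}\Gamma(A')$ by Kadison--Schwarz. Apply
$\iota_{d,k}$ and sum over $j<k\le d$. The left side telescopes, and
\[
\iota_{d,j}(A'^\dagger A')-\iota_{d,j}(A')^\dagger\iota_{d,j}(A')
\le6\theta_j\,\iota_{d,j}\Gamma(A').
\]
Let $E$ be the orthogonal projection of
$\mathcal{H}_j\otimes\mathcal{H}_{d-j}$ onto $\mathcal{H}_d$. Then
$\iota_{d,j}(A')=E(A'\otimes1)E$, so taking the norm or the trace gives
\begin{equation}
\label{leak}
\|(1-E)(A'\otimes1)E\|_q\le\sqrt{6\theta_j}\,\|DA'\|_q .
\end{equation}
For $q=2$ the trace on the left is the normalised trace on
$\mathcal{H}_d$.

\emph{Step 3: the case $6LL'\le d$.} Choose $j=3L^2$ if $L\le L'$, and
$j=d-3L'^2$ otherwise. Then
\[
j\ge3L,\quad d-j\ge3L',\quad L^2\theta_j\le1,\quad
L'^2\theta_{d-j}\le1,\quad \theta_j\theta_{d-j}\le N^{-2}.
\]
By \eqref{lift}, $A=EA'E$ and $B=EB'E$, where $A'$ acts on the factor
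$\mathcal{H}_j$ and $B'$ acts on the factor $\mathcal{H}_{d-j}$. Since
$A'$ and $B'$ commute,
\[
AB-BA=EB'(1-E)A'E-EA'(1-E)B'E .
\]
Apply \eqref{leak} to $A'$, $B'$ and their adjoints, and then use
\eqref{lift} and $2/\hbar\le N$. The result is
\begin{equation}
\label{lowlow}
\|\{A,B\}\|_q\le C\|DA\|\,\|DB\|_q\qquad\text{if }6LL'\le d .
\end{equation}

\emph{Step 4: conclusion.} One always has
$\|\{A,B\}\|_q\le N\|A\|\,\|B\|_q$. This proves part 1 when $6LL'>d$,
and \eqref{lowlow} with \eqref{bernstein} proves it otherwise. For part
2, let $L'=\lfloor d/6L\rfloor$ and split $B=B_1+B_2$ orthogonally,
with $B_1$ the part of degree $L'$. Either $B_1$ is scalar or
\eqref{lowlow} applies to it. For $B_2$,
\[
\|\{A,B_2\}\|_2\le\frac N{L'+1}\|A\|\,\|DB\|_2\le12L\|A\|\,\|DB\|_2 .
\qedhere
\]
\end{proof}

\begin{remark}
Related estimates are those of Aleksandrov and Peller \cite{AlPe}, for
functions of two almost commuting operators, and of Charles and
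Polterovich \cite{ChPo}, for Toeplitz operators in terms of derivatives
of their symbols. The maps $\iota_{k,j}$ are, up to normalisation,
Werner's cloning maps \cite{We}.
\end{remark}

\subsection{H\"older norms}

Let $\varphi$ be smooth, even and supported in $[-2,2]$, and let
$\rho\ge1$. The operator that multiplies $\mathcal{V}_l$ by
$\varphi((l+\frac12)/\rho)$ is bounded in $\|\cdot\|$, uniformly in
$\rho$ and $N$. Indeed, it is an integral of rotations against a class
function, whose $L^1$ norm by the Weyl formulae is
\[
\frac2\pi\int_0^\pi\Big|\sum_{\lambda\in\mathbb{Z}+1/2}
\lambda\,\varphi(\lambda/\rho)\sin\lambda\theta\Big|\,
\sin\frac\theta2\,d\theta .
\]
By Poisson summation the sum is at most $C\rho^2(1+\rho\theta)^{-3}$,
with $C$ depending on finitely many derivatives of $\varphi$. So the
integral is bounded.

Fix such a $\varphi$, real and equal to $1$ on $[-1,1]$, and let $S_j$
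be the operator with $\rho=2^j$, $j\ge0$. On traceless matrices put
$S_{-1}=0$ and $\Pi_j=S_j-S_{j-1}$. Then $\sum_{j\ge0}\Pi_j=1$, and
$\Pi_j$ is supported where $2^{j-1}\le l+\frac12\le2^{j+1}$. The same
argument, applied to the multiplier of
$\Delta^{-1}\sum_{|i-j|\le1}\Pi_i$, gives
\begin{equation}
\label{inverse}
\|\Delta^{-1}\Pi_jA\|\le C4^{-j}\|\Pi_jA\| .
\end{equation}

\begin{definition}[H\"older and Besov norms]
For $0<\alpha\le1$ and traceless $A$, let
\[
|A|_s=\frac1\alpha\sup_{j\ge0}2^{(s+\alpha)j}\|\Pi_jA\|\quad(s=0,1),
\qquad \|A\|_B=\sum_{j\ge0}2^j\|\Pi_jA\| .
\]
For triples we take the largest norm of a component.
\end{definition}

We suppress $\alpha$ from the notation. \emph{All constants below are
independent of $\alpha$}, and we shall use different values of $\alpha$
at different scales. Summing geometric series gives $\|A\|\le C|A|_0$
and $\|A\|_B\le C|A|_1$.

\begin{lemma}[Product estimates]
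\label{product}
For traceless matrices $A$ and $F$,
\begin{gather*}
|\{A,F\}|_0\le C|A|_1|F|_1,\\
\|\{A,F\}\|_2\le C\|A\|_B\|DF\|_2,\qquad
\|\{A,F\}\|_{-1}\le C\|A\|_B\|F\|_2 .
\end{gather*}
If $|Z-X|_1\le1$, then $|\{Z_a,F\}|_0\le C|F|_1$ and
$\|\{Z_a,F\}\|_{-1}\le C\|F\|_2$.
\end{lemma}
\begin{proof}
By Theorem \ref{commutator},
\[
\|\Pi_k\{\Pi_iA,\Pi_jF\}\|\le C\alpha^22^{-\alpha(i+j)}|A|_1|F|_1 .
\]
By the Clebsch--Gordan rule, the left side vanishes unless the two
largest of $i,j,k$ differ by at most $4$. For fixed $k$, the sum of
$2^{-\alpha(i+j)}$ over such pairs $(i,j)$ is at most
$C\alpha^{-1}2^{-\alpha k}$. This proves the first bound. The second is
part 2 of Theorem \ref{commutator} summed over the $\Pi_jA$, and the
third is its dual. For the last assertion, write
$\{Z_a,F\}=D_aF+\{Z_a-X_a,F\}$ and use \eqref{bernstein}.
\end{proof}

Let $\mathcal{B}_r$ be the set of traceless triples with
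$|Z-X|_1\le r$. Differentiating \eqref{relations} shows that a tangent
vector $V$ to $M_\C$ at $Z'$ satisfies
\begin{equation}
\label{tangent}
\epsilon_{abc}\{Z'_b,V_c\}=V_a .
\end{equation}
Together with \eqref{continuation}, this is an elliptic system.

\begin{lemma}[Elliptic estimate]
\label{elliptic}
There is an absolute constant $r\in(0,1]$ such that, if
$Z,Z'\in\mathcal{B}_r$ and $V$ satisfies \eqref{tangent}, then
\[
|V|_1\le C|\{Z_a,V_a\}|_0,\qquad \|V\|_2\le C\|\{Z_a,V_a\}\|_{-1}.
\]
\end{lemma}
\begin{proof}
Put $\dv V=D_aV_a$ and $(\curl V)_a=\epsilon_{abc}D_bV_c$. The
relations $[D_a,D_b]=\epsilon_{abc}D_c$ give
\begin{equation}
\label{hodge}
\Delta V=D\dv V-\curl(\curl V-V).
\end{equation}
The triple $V$ is traceless by \eqref{tangent}. From \eqref{bernstein}
and \eqref{inverse} we obtain
\begin{align*}
|V|_1&\le C\big(|\dv V|_0+|\curl V-V|_0\big),\\
\|V\|_2&\le C\big(\|\dv V\|_{-1}+\|\curl V-V\|_{-1}\big).
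\end{align*}
Now
\[
\dv V=\{Z_a,V_a\}-\{Z_a-X_a,V_a\},\qquad
(\curl V-V)_a=-\epsilon_{abc}\{Z'_b-X_b,V_c\}.
\]
By Lemma \ref{product}, the terms containing $Z-X$ or $Z'-X$ contribute
at most $Cr|V|_1$ and $Cr\|V\|_2$ respectively. For small $r$ they are
absorbed on the left.
\end{proof}

\section{Clebsch integrators with large time steps}

\paragraph{Lagrangian analyticity}
Particle paths of an ideal fluid are analytic in time even when the
velocity is not \cite{Se,Sh}. Frisch and Zheligovsky \cite{FrZh} proved
this from the Cauchy invariants and H\"older estimates, and
\cite{PoZhFr} used it for a non-variational method with large steps.
For merely bounded vorticity the paths are of Gevrey class \cite{Ga}.
We apply the same idea to \eqref{dcauchy}. To estimate the modified
equation we express it through finite differences of iterates, as
Gelfreich and Vieiro do \cite{GeVi}.

\subsection{Solvability}

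\begin{lemma}[One step]
\label{onestep}
There is $c_0>0$ such that $Z'=\Psi_w(Z)$ is defined whenever
$Z\in M_\C\cap\mathcal{B}_{r/2}$, $w\in\g_\C$ and $|w|_0\le c_0$.
Moreover,
\[
|Z'-Z|_1\le\frac r{4c_0}|w|_0 ,
\]
and infinitesimal variations satisfy
\[
\|\delta Z'\|_2\le C\big(\|\delta Z\|_2+\|\delta w\|_{-1}\big),\qquad
|\delta Z|_1\le C|\delta Z'|_1\ \text{ if }\delta w=0 .
\]
\end{lemma}
\begin{proof}
First consider $F_w(Z)$ with $Z\in\mathcal{B}_{3r/4}$. While $Z'(s)$
lies in $\mathcal{B}_r$, Lemma \ref{elliptic} shows that
$V\mapsto\{Z_a,V_a\}$ is injective on $T_{Z'(s)}M_\C$. It is then an
isomorphism, since both spaces have dimension $N^2-1$, and
$|\partial_sZ'|_1\le C|w|_0$. For small $|w|_0$ the solution of
\eqref{continuation} therefore stays in the compact set
$M_\C\cap\mathcal{B}_r$ up to $s=1$, and $|F_w(Z)-Z|_1\le C|w|_0$.

Differentiating $\{Z_a,Z'_a\}=w$ gives
\[
\{Z_a,\delta Z'_a\}=\{Z'_a,\delta Z_a\}+\delta w .
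\]
Lemmas \ref{product} and \ref{elliptic} now give both bounds on
variations. The lemma follows by composing $\nu$ such maps and taking
$c_0$ small.
\end{proof}

The H\"older norm of the vorticity is not conserved, but its operator
norm is. To pass from one to the other, let $J=\lceil\log_2N\rceil$, so
that $S_J=1$, and join $0$ to $w\in\g$ by the segments
\[
I_j=[S_{j-1}w,S_jw],\qquad 0\le j\le J .
\]
If $u\in I_j$, then $\Pi_iu=0$ for $i>j+1$. Hence
\begin{equation}
\label{segments}
|u|_0\le C(j+1)\|w\|\qquad\text{for }u\in I_j\ \text{ and }\
\alpha=\frac1{j+1}.
\end{equation}
We take $c_*$ so small that the right side is at most $c_0/2$ for all
$j\le J$ whenever $\|w\|\log N\le c_*$. It will be decreased once more
below.

\begin{theorem}[Solvability for all time]
\label{solvable}
If $W^0\in\g$ and \eqref{step} holds, then the integrator of Definition
\ref{integrator} is defined for all $n\ge0$. It conserves the spectrum
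of $W^n$ and the angular momentum.
\end{theorem}
\begin{proof}
By \eqref{segments} with $j=J$, and by Lemma \ref{onestep}, $\Phi(w)$
is defined when $\|w\|\log N\le c_*$. Since $\|\Phi(w)\|=\|w\|$, the
step can be repeated. The conservation laws hold for each substep by
Lemma \ref{discrete}.
\end{proof}

\begin{remark}
A step of \eqref{scheme} can be computed by iteration. By
\eqref{relations} and \eqref{hodge}, the displacement $Y=UXU^{-1}-X$
satisfies
\[
Y=\Delta^{-1}\big(hDW^n+\curl\mathcal{Q}(Y)\big),\qquad
\mathcal{Q}(Y)_a=\tfrac12\epsilon_{abc}\{Y_b,Y_c\}.
\]
Take $\alpha=1/(J+1)$. By Lemma \ref{product}, for small $c_*$ the
right side is a contraction of the ball $|Y|_1\le C\varepsilon\log N$,
with ratio at most $C\varepsilon\log N$. Each iteration needs three
commutators and three Poisson solves. The columns of $U$ are
eigenvectors of $X_3+Y_3$ when $X_3$ is diagonal, and their relative
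phases are fixed by $X_1+Y_1$.
\end{remark}

\subsection{Long-time energy conservation}

\begin{theorem}[Energy conservation, uniformly in the resolution]
\label{energy}
Let $W^0\in\g$ be nonzero, let $\varepsilon=h\|W^0\|$ satisfy
\eqref{step}, and put $\Lambda=\min(\log N,\varepsilon^{-1/2})$. Then
for all $n\ge0$,
\[
|H(W^n)-H(W^0)|\le C\|W^0\|^2
\Big(\varepsilon^p+n\exp\Big(-\frac c{\varepsilon\Lambda}\Big)\Big).
\]
In particular, the error is at most $C\|W^0\|^2\varepsilon^p$ for
$n\le\exp(c/\sqrt\varepsilon)$, after decreasing $c$.
\end{theorem}

The proof uses two lemmas. The first gives backward error estimates in
the H\"older norms, and the second converts them to the conserved norm.

\begin{lemma}[Modified Hamiltonian]
\label{modified}
There are homogeneous polynomials $H_{k+1}$ of degree $k+1$ on $\g$,
$k\ge1$, with $H_2=H$ and $H_3=\dots=H_{p+1}=0$, that have the
following property. For $K\ge1$ put
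\[
H^{[K]}=\sum_{k=1}^KH_{k+1},\qquad G_K=H^{[K]}\circ\Phi-H^{[K]} .
\]
Then for every $\alpha$ and every $w\in\g$ with $|w|_0\le c_0$,
\[
|D\nabla H_{k+1}(w)|_1\le(Ck|w|_0)^k,\qquad
|D\nabla G_K(w)|_1\le(CK|w|_0)^{K+1}.
\]
\end{lemma}
\begin{proof}
Expand the pull-back $\Psi_w^*$ of functions on $M_\C$ as a formal
power series in $w$. Its logarithm
\[
v=\sum_{j\ge1}\frac{(-1)^{j-1}}j(\Psi_w^*-1)^j=\sum_{k\ge1}v_k(Z,w)
\]
is a formal vector field on $M_\C$ that is invariant under $\Psi_w$.
Here $v_k$ is holomorphic in $Z$ and is a homogeneous polynomial of
degree $k$ in $w$. Applying $v$ to the coordinate functions shows that
$v_k(Z,w)$ is the term of degree $k$ in
\begin{equation}
\label{differences}
\sum_{j=1}^k\frac{(-1)^{j-1}}j\sum_{i=0}^j(-1)^{j-i}\binom ji
\big(\Psi_w^i(Z)-X\big).
\end{equation}
Let $Z\in M_\C\cap\mathcal{B}_{r/4}$ and $|w|_0\le c_0/k$. By Lemma
\ref{onestep} the first $k$ iterates lie in $\mathcal{B}_{r/2}$, so
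\eqref{differences} has norm $|\cdot|_1$ at most $2^k$. Cauchy's
estimate and homogeneity give
\begin{equation}
\label{vk}
|v_k(Z,w)|_1\le\big(2k|w|_0/c_0\big)^k\qquad
(Z\in M_\C\cap\mathcal{B}_{r/4},\ w\in\g_\C).
\end{equation}

On $T^*M=M\times\g$, the fields $(v_k,0)$ are the terms of the modified
equation of a symplectic integrator. They are therefore locally
Hamiltonian \cite[\S IX.3]{HaLuWa}, and globally so because
$H^1(PU(N);\mathbb{R})=0$. They are $SU(N)$-invariant, so averaging
provides invariant Hamiltonians $H_{k+1}(W)$, which we normalise by
$H_{k+1}(0)=0$. By \eqref{hamfield},
\[
v_k(X,w)=-D\nabla H_{k+1}(w).
\]
Thus $H_{k+1}$ is a homogeneous polynomial of degree $k+1$, and
\eqref{vk} gives the first bound. Since the method has order $p$, we
have $H_2=H$ and $v_2=\dots=v_p=0$.

Put $v^{[K]}=v_1+\dots+v_K$ and
\[
g(w)=(T_X\Psi_w)^{-1}v^{[K]}(\Psi_w(X),w)-v^{[K]}(X,w).
\]
The map $(Z,w)\mapsto(\Psi_w(Z),w)$ is symplectic, so it pulls back the
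Hamiltonian field of $H^{[K]}$ to that of $H^{[K]}\circ\Phi$. Hence
$g(w)=-D\nabla G_K(w)$ for $w\in\g$. By Lemma \ref{onestep} and
\eqref{vk}, $g$ is holomorphic on the complex ball $|w|_0\le c_0$,
where
\[
|g(w)|_1\le C\sum_{k=1}^K(x/2)^k,\qquad x=4K|w|_0/c_0 .
\]
For $x\ge1$ this is at most $Cx^{K+1}$. For $x\le1$ it is at most $C$.
Since $v$ is invariant under $\Psi_w$, the Taylor series of $g$ has no
terms of degree $\le K$. The Schwarz lemma then gives
$|g(w)|_1\le Cx^{K+1}$ for $x\le1$ as well.
\end{proof}

\begin{lemma}[Summation over scales]
\label{scales}
Let $k\ge1$ and $f(0)=0$. Suppose that, for every $\alpha$, the
function $f$ is smooth on $\{w\in\g:|w|_0\le c_0\}$ and satisfies
$|D\nabla f(w)|_1\le A|w|_0^k$ there. Then
\[
|f(w)|\le A\big(C\min(k,\log N)\big)^k\|w\|^{k+1}\qquad
\text{if }\|w\|\log N\le c_* .
\]
\end{lemma}
\begin{proof}
The increment of $f$ along $I_j$ is at most
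$\sup_{I_j}\|D\nabla f\|_2\,\|\Pi_jw\|_{-1}$. Take $\alpha=1/(j+1)$ on
this segment and use \eqref{segments}. This gives
\[
|f(w)|\le AC^k\|w\|^{k+1}\sum_{j=0}^J2^{-j}(j+1)^k .
\]
The sum is bounded both by $(Ck)^k$ and by $2(J+1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Every $w=hW^n$ has $\|w\|=\varepsilon$. By Lemmas \ref{modified} and
\ref{scales} there is a constant $C_1$ such that, with
$\mu_k=C_1k\min(k,\log N)$,
\[
|H_{k+1}(w)|\le\varepsilon(\mu_k\varepsilon)^k,\qquad
|G_K(w)|\le\varepsilon(\mu_K\varepsilon)^{K+1}.
\]
Choose $K=\lfloor c_1/(\varepsilon\Lambda)\rfloor$, where
$c_1=\min(1,1/eC_1)$. For either value of $\Lambda$ we have
$\mu_K\varepsilon\le e^{-1}$. Also $K\ge1$ provided $c_*\le c_1$. It
follows that
\begin{align*}
|H^{[K]}(w)-H(w)|&\le\varepsilon^{p+2}\sum_{k\ge p+1}(C_1k^2)^{p+1}e^{p+1-k}
\le C\varepsilon^{p+2},\\
|G_K(w)|&\le C_1K^2\varepsilon^2e^{-K}\le C\varepsilon^2e^{-K/2}.
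\end{align*}
Since $H^{[K]}(hW^n)-H^{[K]}(hW^0)=\sum_{i<n}G_K(hW^i)$, we obtain
\[
h^2|H(W^n)-H(W^0)|\le C\varepsilon^2\big(\varepsilon^p+ne^{-K/2}\big).
\]
Dividing by $h^2$ proves the theorem.
\end{proof}

\begin{remark}
The theorem also applies at the Courant scale. If $\|W^0\|=1$ and
$h=1/N$, with $N$ large, the energy error is $\mathcal{O}(N^{-p})$ for
$\exp(cN/\log N)$ steps.
\end{remark}

\subsection{Convergence to the Euler equations}

We interpolate the numerical solution by partial steps. For
$0\le s\le h$, write $\Psi_{sW^n}(X)=U(s)XU(s)^{-1}$, with
$U(s)\in SU(N)$ smooth and $U(0)=1$, and put
\[
W(nh+s)=U(s)^{-1}W^nU(s).
\]
The curve $W(t)$ is continuous, piecewise smooth and isospectral.

\begin{lemma}[Uniform consistency]
\label{consistency}
Assume \eqref{step} and let $\xi=(-\Delta)^{-1}W$. Then
\[
\|\dot W+\{\xi,W\}\|_{-1}\le Ch^p\|W^0\|^{p+2}.
\]
\end{lemma}
\begin{proof}
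For $w\in\g_\C$ with $|w|_0\le c_0/2$, put
\[
Z(w)=\Psi_w(X),\qquad V(w)=dZ(w)w,\qquad R(w)=\{Z_a(w),V_a(w)\}-w .
\]
Lemma \ref{onestep} gives $\|dZ(w)u\|_2\le C\|u\|_{-1}$. Apply Cauchy's
estimate at $s=1$ to $Z(sw)-X$ and to $s\,dZ(sw)u$. This gives
$|V(w)|_1\le C$ and $\|dV(w)u\|_2\le C\|u\|_{-1}$. By Lemma
\ref{product}, $|R(w)|_0\le C$ and $\|dR(w)u\|_{-1}\le C\|u\|_{-1}$.

The exact flow satisfies \eqref{cauchy} and the method has order $p$,
so $R$ has no Taylor terms of degree $\le p$. The Schwarz lemma gives
\[
\|R(w)\|\le C|w|_0^{p+1},\qquad
\|dR(w)u\|_{-1}\le C|w|_0^p\|u\|_{-1}.
\]
Now take $w=sW^n$, and let $R_j$ be the increment of $R$ along $I_j$.
By \eqref{segments},
\begin{equation}
\label{Rj}
R(w)=\sum_{j=0}^JR_j,\qquad
\|R_j\|+2^j\|R_j\|_{-1}\le C\big((j+1)\|w\|\big)^{p+1}.
\end{equation}
The matrices $\hat R_j=U^{-1}R_jU$ obey the same bounds. To see this
for $\|\cdot\|_{-1}$, take $\alpha=1/(J+1)$ and $F'=UFU^{-1}$. Then
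$\|\{Z,F'\}\|_2=\|DF\|_2$, and Lemma \ref{product} gives
$\|DF'\|_2\le\|DF\|_2+Cr\|DF'\|_2$. As $r$ may be taken with
$Cr\le\frac12$, we get $\|DF'\|_2\le2\|DF\|_2$, and the claim follows
by duality.

Define $\zeta\in\g$ by $i\hbar\dot U=U(\xi+\zeta)$. Then
$\dot W+\{\xi,W\}=-\{\zeta,W\}$. Also
$\{Z_a,\dot Z_a\}=-U\Delta(\xi+\zeta)U^{-1}$ and $V=s\dot Z$, so that
$-s\Delta\zeta=\sum_j\hat R_j$. By \eqref{inverse} and the second bound
in \eqref{bernstein},
\[
2^k\|\Pi_k\Delta^{-1}\hat R_j\|
\le C\min\big(2^{-k}\|\hat R_j\|,\ 2^k\|\hat R_j\|_{-1}\big).
\]
Summing over $k$ and $j$ with \eqref{Rj} gives
\[
s\|\zeta\|_B\le C\|w\|^{p+1}\sum_j2^{-j/2}(j+1)^{p+1}
\le C(s\|W^0\|)^{p+1}.
\]
The result follows from $\|\{\zeta,W\}\|_{-1}\le C\|\zeta\|_B\|W\|_2$.
\end{proof}

To compare matrices with functions, give $S^2$ unit total measure. Let
$\pi_x$ be the projection onto the top eigenvector of $x_aX_a$. The
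\bfi{Toeplitz map} and its adjoint are
\[
\T f=N\int f(x)\,\pi_x\,dx,\qquad \sigma(A)(x)=\Tr(\pi_xA).
\]
We use the following known facts.
\begin{enumerate}
\item Both maps commute with rotations, preserve means, and contract
  the $L^2$ and $L^\infty$ norms. The map $\sigma\T$ multiplies
  spherical harmonics of degree $l$ by
  $b_l=\prod_{i=1}^l\frac{N-i}{N+i}$ \cite{Be}. In particular,
  $0\le1-b_l\le\min(1,l(l+1)/N)$.
\item For smooth $f$ and $g$, one has
  $\|\{\T f,\T g\}-\T\{f,g\}\|=\mathcal{O}(1/N)$ \cite{BoMeSc}. By the
  Banach--Steinhaus theorem for bilinear maps on Fr\'echet spaces,
  there is therefore an integer $\kappa\ge0$ such that
  \begin{equation}
  \label{bms}
  \|\{\T f,\T g\}-\T\{f,g\}\|\le CN^{-1}\|f\|_{C^\kappa}\|g\|_{C^\kappa}.
  \end{equation}
\item For bounded $\omega_0$ with zero mean, \eqref{euler} has a unique
  bounded weak solution, by Yudovich's theory \cite{Yu}. It is
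  continuous in time with values in $L^2$, and it conserves the $L^2$
  and $L^\infty$ norms.
\end{enumerate}
The operators $S_j$ and $\Pi_j$ act on functions with the same bounds
as on matrices, and they commute with $\T$.

\begin{theorem}[Convergence for bounded vorticity]
\label{convergence}
There is an absolute constant $\beta>0$ with the following property.
Let $\omega$ solve \eqref{euler}, where $\omega_0$ has zero mean and
$\|\omega_0\|_{L^\infty}\le1$. Let $W^0=\T\omega_0$ and
$h\log N\le c_*$. Then
\[
\|\sigma(W^n)-\omega(nh)\|_{H^{-1}}\le C\big(h^p+N^{-\beta}\big)^{\exp(-Cnh)} .
\]
Moreover, $\|\sigma(W^n)-\omega(nh)\|_{L^2}\to0$ as $N\to\infty$,
uniformly for $nh\le T$. If $\omega_0$ is smooth, the $H^{-1}$ error is
at most $C(\omega_0,T)(h^p+N^{-1})$ for $nh\le T$.
\end{theorem}
\begin{proof}
Put $\bar\xi=\T\psi$, $e=\xi-\bar\xi$ and
$y=\|De\|_2=\|W-\T\omega\|_{-1}$. Then $y(0)=0$ and
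$y\le\|\Delta e\|_2\le2$. We have
\[
\{\xi,W\}-\{\bar\xi,\T\omega\}=\{e,W\}-\{\bar\xi,\Delta e\},\qquad
\langle e,\{e,W\}\rangle=0 .
\]
Lemma \ref{consistency} therefore gives
\begin{equation}
\label{gronwall}
\tfrac12\,\frac{d}{dt}y^2\le\langle e,\{\bar\xi,\Delta e\}\rangle
+\mathcal{E}(e,\psi,\omega)+Ch^py ,
\end{equation}
where
\begin{align*}
\mathcal{E}(e,\psi,\omega)&=\langle e,\T\{\psi,\omega\}-\{\T\psi,\T\omega\}\rangle\\
&=\int\omega\,\{\sigma e,\psi\}\,dx-\langle\{e,\T\psi\},\T\omega\rangle .
\end{align*}

For any matrix $F$, integration by parts and
$\langle\{F,D_ae\},D_ae\rangle=0$ give
\begin{equation}
\label{parts}
\langle e,\{F,\Delta e\}\rangle=-\langle\{F,e\},\Delta e\rangle
=\langle\{D_aF,e\},D_ae\rangle .
\end{equation}
Take $F=\Pi_i\bar\xi$, which has norm at most $C4^{-i}$. Apply part 2
of Theorem \ref{commutator} to the last expression when $i\le j$, and
to the middle one when $i>j$. For every $j\ge0$ this yields
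\[
|\langle e,\{\bar\xi,\Delta e\}\rangle|\le C\big((j+1)y^2+2^{-j}y\big).
\]

By Lemma \ref{product},
$|\mathcal{E}(e,\psi,\omega)|\le C\|De\|_2\|\psi\|_B\|\omega\|_{L^2}$.
Let $L=2^k$. Replacing $e$ by its part of degree $L$, and $\psi$ by
$S_k\psi$, changes $\mathcal{E}$ by at most $C/L$. After that only the
part of $\omega$ of degree $3L$ contributes, so $\omega$ may be
replaced by $S_{k+2}\omega$. Now \eqref{bms} gives
$|\mathcal{E}|\le C(L^{-1}+L^{2\kappa}/N)$. Optimising over $L$, we get
$|\mathcal{E}|\le CN^{-2\beta}$ with $\beta=1/(4\kappa+2)$.

Put $z=y^2+(h^p+N^{-\beta})^2$, and fix a constant $C_2\ge1$ with
$3z\le C_2$. Choose the least $j\ge0$ with $2^{-j}\le\sqrt z$. Then
\eqref{gronwall} becomes $\dot z\le Cz\log(C_2/z)$, whence
$z(t)\le C_2\,z(0)^{\exp(-Ct)}$. The first claim follows, because
\[
\|\sigma(W)-\omega\|_{H^{-1}}\le y+\|\sigma\T\omega-\omega\|_{H^{-1}}
\le y+N^{-1/2}.
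\]

Next, $\|\sigma(W^n)\|_{L^2}\le\|W^0\|_2\le\|\omega(t)\|_{L^2}$ for all
$n$ and $t$. Convergence in $H^{-1}$ therefore implies strong
convergence in $L^2$. It is uniform on $[0,T]$ because $\omega$ is
continuous in $L^2$.

If $\omega_0$ is smooth, then so is $\omega$. By \eqref{parts} and
\eqref{bms}, the first two terms on the right of \eqref{gronwall} are
at most $C(\omega_0,T)(y^2+y/N)$. Also
$\|\sigma\T\omega-\omega\|_{H^{-1}}\le C(\omega_0,T)/N$. Gronwall's
lemma completes the proof.
\end{proof}

\subsection{The Courant limit for Cayley and Gauss methods}

Applying a symplectic Runge--Kutta method with coefficients
$(a_{ij},b_i)$ to the equations for $Q$ and $P$ gives the isospectral
method of \cite{MoVi1},
\begin{gather*}
Q_i=1+\frac h{\sqrt{-1}\,\hbar}\sum_ja_{ij}Q_j\xi_j,\qquad
W_i=Q_i^\dagger W^nQ_i,\qquad -\Delta\xi_i=W_i-\tau(W_i),\\
W^{n+1}=W^n-h\sum_ib_i\{\xi_i,W_i\},
\end{gather*}
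where $\xi_i\in\g$. The midpoint rule gives the analogue of the Cayley
integrator of \cite{CoHo}. We call the method \bfi{coercive} if
$(a_{ij})$ has an inverse $(a^{ij})$ and the quadratic form
$\sum_{i,j}d_ia^{ij}x_ix_j$ is positive definite for some $d_i>0$. The
midpoint rule and all Gauss methods are coercive
\cite[\S IV.14]{HaWa}.

\begin{theorem}[Necessity of the Courant limit]
\label{frozen}
Consider any solution of a coercive isospectral method, with any step
$h$. For every matrix $F$ of degree $L$,
\[
|\langle F,W^n-W^0\rangle|\le CL^2\|F\|\,\|W^0\|\,\frac nN .
\]
Consequently, let $W^0=\T\omega_0$ with $\omega_0$ bounded, and let
$N\to\infty$ and $hN\to\infty$. Then $\sigma(W^n)$ converges weakly to
$\omega_0$ whenever $nh$ stays bounded. So the method cannot converge
in this regime to a nonstationary Euler flow.
\end{theorem}
\begin{proof}
Put
\[
K_i=\frac h{\sqrt{-1}\,\hbar}\,Q_i\xi_i=\sum_ja^{ij}(Q_j-1).
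\]
The matrix $K_iQ_i^\dagger$ is skew-Hermitian. For a unit vector
$u\in\C^N$, the vectors $u_i=Q_i^\dagger u$ therefore satisfy
\[
\sum_{i,j}d_ia^{ij}\re\big((u_j-u)^\dagger u_i\big)=0 .
\]
Coercivity gives $|u_i|\le C$, so $\|Q_i\|\le C$ and $\|K_i\|\le C$.
Hence
\[
|h|\,\|D\xi_i\|_2^2=|h\,\tau(W_i\xi_i)|
=\hbar\,|\tau(Q_i^\dagger W^nK_i)|\le C\hbar\|W^0\| .
\]
By \eqref{parts} and Theorem \ref{commutator},
\[
|\langle F,\{\xi_i,W_i\}\rangle|=|\langle\{D_aF,\xi_i\},D_a\xi_i\rangle|
\le CL^2\|F\|\,\|D\xi_i\|_2^2 .
\]
Summing over stages and steps proves the bound. For the consequence,
take $F=\T f$ with $f$ a spherical harmonic, and note that
$n/N=nh/(hN)\to0$.
\end{proof}

\begin{remark}
The bound for one step does not involve $h$. It therefore also holds
for any fixed composition of these methods, including compositions with
negative steps.
\end{remark}

\section{Summary and outlook}

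For the matrix discretisation of the Euler equations on the sphere, the
Courant limit depends on the choice of discrete variational principle.
The Cayley and Gauss integrators discretise the matrix $Q$, which
oscillates at frequencies of order $N$. They cannot change the large
scales by more than $\mathcal{O}(1/N)$ in a step. The integrator
\eqref{scheme} discretises the particle positions $QXQ^{-1}$, and it
admits steps of order $1/\log N$. It remains a closed Lie--Poisson map
for the vorticity alone. It conserves all Casimirs and the angular
momentum, nearly conserves energy for exponentially long times, and
converges for all bounded vorticity.

The logarithm in \eqref{step} reflects the fact that vorticity of unit
size at resolution $N$ can produce velocity gradients of size $\log N$.
We have not shown that it is necessary for \eqref{scheme}, nor that the
exponent $1/2$ in Theorem \ref{energy} is optimal. The constants have
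not been optimised, and we report no numerical experiments.

The results do not cover the finite element schemes for which the
questions in \cite{Co} were first asked, or flows in three dimensions.
Three properties were used here: the velocity map is a Lie algebra
action, the discrete Cauchy invariants form a uniformly elliptic
system, and a conserved norm controls the velocity gradient up to a
logarithm. The last property is not available in three dimensions,
where one should expect results that are conditional on a bound for the
vorticity.

\begin{thebibliography}{99}

\bibitem{AlPe} A. Aleksandrov and V. Peller. Functions of almost
  commuting operators and an extension of the Helton--Howe trace
  formula. arXiv:1508.04702.

\bibitem{BeGi} G. Benettin and A. Giorgilli. On the Hamiltonian
  interpolation of near-to-the-identity symplectic mappings with
  application to symplectic integration algorithms. \emph{J. Stat.
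  Phys.} 74 (1994).

\bibitem{Be} F. A. Berezin. General concept of quantization.
  \emph{Comm. Math. Phys.} 40 (1975).

\bibitem{BlCrMaRa} A. M. Bloch, P. E. Crouch, J. E. Marsden and T. S.
  Ratiu. The symmetric representation of the rigid body equations and
  their discretization. \emph{Nonlinearity} 15 (2002).

\bibitem{BoMeSc} M. Bordemann, E. Meinrenken and M. Schlichenmaier.
  Toeplitz quantization of K\"ahler manifolds and $gl(N)$,
  $N\to\infty$ limits. \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{BrMo} E. Bronasco and K. Modin. Backward error analysis for
  matrix discretizations of 2-D Euler equations. arXiv:2607.09549.

\bibitem{ChPo} L. Charles and L. Polterovich. Sharp correspondence
  principle and quantum measurements. \emph{St. Petersburg Math. J.} 29
  (2018).

\bibitem{Co} C. J. Cotter. Compatible finite element methods for
  geophysical fluid dynamics. \emph{Acta Numerica} 32 (2023);
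  arXiv:2302.13337.

\bibitem{CoHo} C. J. Cotter and D. D. Holm. Continuous and discrete
  Clebsch variational principles. \emph{Found. Comput. Math.} 9 (2009);
  arXiv:math/0703495.

\bibitem{FrZh} U. Frisch and V. Zheligovsky. A very smooth ride in a
  rough sea. \emph{Comm. Math. Phys.} 326 (2014).

\bibitem{Ga} P. Gamblin. Syst\`eme d'Euler incompressible et
  r\'egularit\'e microlocale analytique. \emph{Ann. Inst. Fourier} 44
  (1994).

\bibitem{GeVi} V. Gelfreich and A. Vieiro. On exponentially accurate
  approximation of a near the identity map by an autonomous flow.
  arXiv:2411.03188.

\bibitem{HaLuWa} E. Hairer, C. Lubich and G. Wanner. \emph{Geometric
  Numerical Integration}. 2nd ed., Springer, 2006.

\bibitem{HaWa} E. Hairer and G. Wanner. \emph{Solving Ordinary
  Differential Equations II}. 2nd ed., Springer, 1996.

\bibitem{Ho} J. Hoppe. \emph{Quantum theory of a massless relativistic
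  surface and a two-dimensional bound state problem}. PhD thesis, MIT,
  1982.

\bibitem{McSc} R. I. McLachlan and C. Scovel. Equivariant constrained
  symplectic integration. \emph{J. Nonlinear Sci.} 5 (1995).

\bibitem{MeMi} Q. M\'erigot and J.-M. Mirebeau. Minimal geodesics along
  volume-preserving maps, through semidiscrete optimal transport.
  \emph{SIAM J. Numer. Anal.} 54 (2016).

\bibitem{MoVi1} K. Modin and M. Viviani. Lie--Poisson methods for
  isospectral flows. \emph{Found. Comput. Math.} 20 (2020).

\bibitem{MoVi2} K. Modin and M. Viviani. Two-dimensional fluids via
  matrix hydrodynamics. arXiv:2405.14282.

\bibitem{MoVe} J. Moser and A. P. Veselov. Discrete versions of some
  classical integrable systems and factorization of matrix polynomials.
  \emph{Comm. Math. Phys.} 139 (1991).

\bibitem{Pa} D. Pavlov, P. Mullen, Y. Tong, E. Kanso, J. E. Marsden and
  M. Desbrun. Structure-preserving discretization of incompressible
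  fluids. \emph{Physica D} 240 (2011).

\bibitem{PoZhFr} O. Podvigina, V. Zheligovsky and U. Frisch. The
  Cauchy--Lagrangian method for numerical analysis of Euler flow.
  \emph{J. Comput. Phys.} 306 (2016).

\bibitem{Se} P. Serfati. Structures holomorphes \`a faible
  r\'egularit\'e spatiale en m\'ecanique des fluides. \emph{J. Math.
  Pures Appl.} 74 (1995).

\bibitem{Sh} A. Shnirelman. On the analyticity of particle trajectories
  in the ideal incompressible fluid. arXiv:1205.5837.

\bibitem{SiCo} M. K. Singh and C. J. Cotter. Energy conserving
  compatible space--time FEM for deterministic and stochastic rotating
  shallow water. arXiv:2610.13624.

\bibitem{We} R. F. Werner. Optimal cloning of pure states. \emph{Phys.
  Rev. A} 58 (1998).

\bibitem{Yo} H. Yoshida. Construction of higher order symplectic
  integrators. \emph{Phys. Lett. A} 150 (1990).

\bibitem{Yu} V. I. Yudovich. Non-stationary flow of an ideal
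  incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3
  (1963).

\bibitem{Ze1} V. Zeitlin. Finite-mode analogs of 2D ideal
  hydrodynamics: coadjoint orbits and local canonical structure.
  \emph{Physica D} 49 (1991).

\bibitem{Ze2} V. Zeitlin. Self-consistent finite-mode approximations
  for the hydrodynamics of an incompressible fluid on nonrotating and
  rotating spheres. \emph{Phys. Rev. Lett.} 93 (2004).

\end{thebibliography}
\end{document}
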